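\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unconditional flocking]{Unconditional flocking in the Euler-Poisson-alignment system and its Monge-Amp\`ere extension}
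\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the repulsive Euler-Poisson-alignment (EPA) system on both sides of its critical threshold. We work with the kinetic form of the system, in which characteristics may cross, and with its Monge-Amp\`ere extension to the torus of any dimension. The influence function is bounded and may have arbitrarily short range. There is no pressure and no noise. We prove that every finite-energy solution converges exponentially to the uniform flock, at every rate below the spectral gap of the linearized system, and that this rate is optimal. No smallness, symmetry or pointwise bound on the density is assumed. In one dimension the constant in the decay estimate does not depend on the data. The main step rules out disconnected groups that slide past each other. It uses a Moreau-Yosida envelope in Wasserstein space whose second time derivative involves only short-range velocity differences. As a consequence, a smooth non-vacuous solution of the EPA system either breaks down before a time determined by the size of its data, or is global and relaxes uniformly.
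\end{abstract}
\maketitle

\section{Introduction}
We consider the following system on the torus $\T^d=\R^d/\Z^d$, with unit total mass:
\begin{subequations}\label{hydro}
\begin{align}
&\rho_t+\nabla\cdot(\rho u)=0,\\
&u_t+u\cdot\nabla u=-k\nabla\phi+\int_{\T^d}\psi(x-y)(u(y)-u(x))\rho(y)\,dy,\label{mom}\\
&\det(I-D^2\phi)=\rho,\qquad D^2\phi\le I.\label{MA}
\end{align}
\end{subequations}
When $d=1$, equation \eqref{MA} reads $-\phi_{xx}=\rho-1$, and \eqref{hydro} is the Euler-Poisson-alignment (EPA) system. A general background $c>0$ reduces to this case on replacing $(\rho,k,\psi)$ by $(\rho/c,kc,c\psi)$.

The first force in \eqref{mom} is the \emph{electric force}, which we take to be repulsive: $k>0$. For $d\ge2$ it is the Monge-Amp\`ere force of Brenier and Loeper \cite{BL04,Loe05}, whose linearization at $\rho=1$ is the Poisson force. The second is the Cucker-Smale \emph{alignment force}, with influence function $\psi$.

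Smooth solutions of \eqref{hydro} obey a critical threshold: some data give global solutions and others break down. For the one-dimensional Euler-Poisson system this goes back to \cite{ELT01}. For the EPA system it was shown in \cite{CCTT16} with zero background, and by Bhatnagar, Liu and Tan \cite{BLT} in the present setting, where solutions oscillate. Variable backgrounds are treated in \cite{LTW}, and entropic solutions beyond breakdown in \cite{LT26}. For radial solutions with the Monge-Amp\`ere force, thresholds were found in \cite{TT22} and, with linear damping, in \cite{Luan}.

Threshold conditions tell us whether a solution stays smooth. They leave open the question that the model was built to address, namely whether the population \emph{flocks}. This is hardest when $\psi$ has short range. If $k=0$ and $d\ge2$, two distant parallel bands can slide past each other forever. Short-range flocking theorems therefore rely on connectivity or on a lower bound for the density \cite{MPT19,ST20}, on the topology of the circle \cite{DS21}, or on noise \cite{Shv24}. Noise is also used in the large-data convergence theorem of \cite{ADLT} for a one-dimensional plasma. Without noise, Jabin \cite{Jab00} showed that solutions of kinetic equations become monokinetic if their kinetic energy decays fast enough, but the limiting density is not identified.

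The closest result is due to Carrillo, Choi, Koo and Tse \cite{CCKT}. It concerns solutions that are assumed to be global and classical. On the line, with Coulomb repulsion, quadratic attraction and a bounded short-range $\psi$, they prove exponential convergence to a uniform flock. In higher dimensions they need a uniformly convex attractive potential and $\inf\psi>0$. Luan \cite{Luan} obtains optimal decay rates for global radial classical solutions of the damped Euler-Monge-Amp\`ere system.

Our aim is a flocking theorem that needs neither smoothness nor connectivity. We work with the kinetic form of \eqref{hydro}, which contains the classical solutions and still makes sense after characteristics cross.

Our main result, Theorem \ref{main}, states that in every dimension, and for every $k>0$, every solution converges exponentially to the uniform flock. The range of $\psi$ can be arbitrarily short. The rate is that of the linearized system. For $d=1$ even the constant is independent of the data, so all solutions obey one and the same linear decay estimate.

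Our second result, Theorem \ref{dich}, returns to the threshold problem of \cite{BLT}. Breakdown can occur only during an initial time interval whose length depends on the size of the data. A solution that survives this interval is global.

The potential energy of \eqref{hydro} is a squared Wasserstein distance. Its second time derivative is bounded above using the \emph{total} kinetic energy, as in the work of Carrillo, Choi and Tse on damped Euler equations \cite{CCT19}. Short-range alignment does not control the total kinetic energy. We therefore use an auxiliary functional, the minimal value in one short step of the scheme of \cite{JKO} for the energy $\int\rho^2$. Such envelopes are used for numerical purposes in \cite{GMN22}. Two properties make this one useful here. It moves mass by less than the range of $\psi$, so its second variation is controlled by the dissipation. Also, convexity along generalized geodesics \cite{AGS} shows that the electric force drives it down at a definite rate unless the density is nearly uniform.

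We do not treat singular influence functions. For $d\ge2$ the proof uses \eqref{MA} in an essential way, and we do not obtain the corresponding statement for the linear Poisson equation.

Section \ref{sec:results} states the results. Section \ref{sec:paths} derives the basic identities along characteristics. Section \ref{sec:large} shows that the energy becomes small. Section \ref{sec:small} finds the sharp rate and proves Theorem \ref{main}. Section \ref{sec:global} proves Theorems \ref{exist} and \ref{dich}.

\section{Main Results}\label{sec:results}
Throughout, $k>0$ and the Borel function $\psi:\T^d\to[0,\infty)$ satisfies
\begin{equation}\label{psi}
\begin{gathered}
\psi\text{ is even, bounded and Riemann integrable,}\\
\psi\ge\psi_0>0\text{ in some neighborhood of }0.
\end{gathered}
\end{equation}
An example is the indicator function of a small ball.

We first reformulate the system. Call a measure on $\T^d$ \emph{diffuse} if it has no atoms when $d=1$, and if it is absolutely continuous when $d\ge2$. We use the periodic form of Brenier's theorem \cite{CE99}. From a diffuse measure to any measure of equal mass there is a unique optimal plan for the cost $\dist(x,y)^2$. It is induced by a map $x\mapsto x-\nabla\phi(x)$, where $\phi$ is periodic and $\frac12|x|^2-\phi$ is convex, and $|\nabla\phi(x)|$ is the distance moved. Conversely, every map of this form is optimal.

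For a diffuse probability measure $\rho$ and the Lebesgue measure as target, put $F[\rho]=-\nabla\phi$. This is the weak form of \eqref{MA}. Writing $W_p$ for the Wasserstein distances, we have
\[
|F[\rho]|\le\tfrac{\sqrt d}{2},\qquad \int|F[\rho]|^2\,d\rho=W_2^2(\rho,1).
\]
The kinetic form of \eqref{hydro} is
\begin{equation}\label{kin}
f_t+v\cdot\nabla_xf+\nabla_v\cdot\Big[\big(kF[\rho]+\psi*j-(\psi*\rho)v\big)f\Big]=0,
\end{equation}
where $\rho=\int f\,dv$ and $j=\int vf\,dv$.

\begin{definition}\label{def}
A \emph{solution} on $[0,T)$, $T\le\infty$, is a narrowly continuous curve of probability measures $f(t)$ on $\T^d\times\R^d$ with locally bounded second moment, such that $\rho(t)$ is diffuse for a.e.\ $t$ and \eqref{kin} holds in distributions, with $F[\rho]$ Borel in $(t,x)$.
\end{definition}

Every classical solution of \eqref{hydro} gives a solution $f=\rho\,\delta_{v=u}$.

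\begin{theorem}[Global solutions]\label{exist}
Let $f_0$ be a compactly supported probability measure. There is a solution on $[0,\infty)$ with $f(0)=f_0$ in each of the following cases:
\begin{enumerate}
\item $d\ge1$ and $f_0\in L^\infty$;
\item $d=1$ and $\psi$ is continuous.
\end{enumerate}
In particular, for continuous $\psi$, every classical solution of the EPA system continues past its breakdown time as a solution of \eqref{kin}.
\end{theorem}

The mean velocity $\bar u=\int v\,df$ is conserved. We measure the distance to the uniform flock $dx\otimes\delta_{v=\bar u}$ by the energy
\[
\cE=\cK+k\cW,\qquad \cK=\frac12\int|v-\bar u|^2\,df,\qquad \cW=\frac12W_2^2(\rho,1).
\]
For $d=1$ one has $\cW=\frac12\int\phi_x^2\,dx$, the usual field energy. Set
\[
\gamma=\int_{\T^d}\psi\,dx,\qquad\gamma_n=\int_{\T^d}\psi(x)(1-\cos2\pi n\cdot x)\,dx.
\]
The oscillator $y''+ay'+ky=0$ has decay rate
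\[
\sigma(a)=\begin{cases}a/2,&a^2\le4k,\\ \big(a-\sqrt{a^2-4k}\,\big)/2,&a^2>4k.\end{cases}
\]
The spectral gap of \eqref{hydro}, linearized at the flock, is
\[
\sigma_*=\inf_{n\in\Z^d\setminus\{0\}}\sigma(\gamma_n).
\]
Since $\gamma_n>0$ for $n\neq0$, and $\gamma_n\to\gamma$ as $|n|\to\infty$, we have $0<\sigma_*\le\sigma(\gamma)\le\gamma/2$.

\begin{theorem}[Unconditional flocking]\label{main}
Let $d\ge1$ and $k>0$, and assume \eqref{psi}.
\begin{enumerate}
\item \emph{Decay.} For $0<\mu<\sigma_*$ and $E_0>0$ there is $C=C(d,k,\psi,\mu,E_0)$ such that every solution with $\cE(0)\le E_0$ satisfies
\begin{equation}\label{decay}
\cE(t)\le Ce^{-2\mu t}\,\cE(0),\qquad 0\le t<T.
\end{equation}
\item \emph{One dimension.} If $d=1$, then $C$ can be chosen independent of $E_0$.
\item \emph{Optimality.} If $\mu>\sigma_*$, assertion (1) fails for every $E_0>0$.
\item \emph{Uniform flocking.} If $T=\infty$ and $f(0)$ has compact support, then $W_\infty(\rho(t),1)$ and $\sup\{|v-\bar u|:(x,v)\in\operatorname{supp}f(t)\}$ tend to zero exponentially.
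\end{enumerate}
\end{theorem}

\begin{remark}
Solutions are not claimed to be unique, and the theorem applies to all of them. Since $\cE$ is lower semicontinuous, \eqref{decay} also passes to narrow limits of solutions whose initial energies converge. In any dimension this includes zero-temperature limits with supercritical data $(\rho_0,u_0)$.
\end{remark}

\begin{remark}
The sliding bands show that $k>0$ is necessary, although $k$ may be arbitrarily small. Some form of diffuseness is also necessary, because a point mass with zero self-force would stay at rest. Thus sticky solutions that carry atoms are outside Definition \ref{def}. No quantitative form of diffuseness is used.
\end{remark}

For the last result let $d=1$ and $G=u_x+\psi*\rho$. By \cite[Theorem 2.1]{BLT}, smooth data have a smooth solution on a maximal interval $[0,T_{\max})$, and $T_{\max}<\infty$ only if $\|G\|_{L^\infty}+\|\rho\|_{L^\infty}$ is unbounded on that interval.

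\begin{theorem}[Early breakdown or relaxation]\label{dich}
Let $d=1$, and let $\psi$ satisfy \eqref{psi} and have bounded variation. For every $M>0$ there are $T_*,C,c>0$, depending only on $M,k,\psi$, with the following property. For smooth data with $\rho_0\ge1/M$ and $|G_0|\le M\rho_0$, either $T_{\max}\le T_*$, or $T_{\max}=\infty$ and
\[
\|\rho(t)-1\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\le Ce^{-ct},\qquad t\ge T_*.
\]
\end{theorem}

Thus survival past $T_*$ is necessary and sufficient for global regularity. The convergence statement is a periodic counterpart, in a stronger norm, of the one-dimensional result of \cite{CCKT}.

\section{The dynamics along characteristic paths}\label{sec:paths}
Unless stated otherwise, constants depend only on $d,k,\psi$.

By the superposition principle \cite[Theorem 8.2.1]{AGS}, a narrowly continuous solution of a continuity equation with integrable velocity field consists of the time marginals of a probability measure on integral curves. We apply this to \eqref{kin} on any compact time interval, after embedding $\T^d$ in a Euclidean space, and lift the positions to $\R^d$. We obtain random paths $(X,V)$ on a probability space $(\Omega,\Pb)$ such that $(X(t)\bmod\Z^d,V(t))$ has law $f(t)$ and
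\begin{equation}\label{ode}
X'=V,\qquad V'=kF+A,\qquad A=\tilde\Ex\big[\psi(X-\tilde X)(\tilde V-V)\big].
\end{equation}
Here $F=F[\rho(t)](X)$, and a tilde denotes an independent copy. The point $Y=X+F$ is uniformly distributed on $\T^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.

The curve $V$ is locally Lipschitz in $L^2(\Omega)$. Call $t$ \emph{regular} if $\rho(t)$ is diffuse and \eqref{ode} holds at $t$ with derivatives taken in $L^2(\Omega)$. Almost every time is regular. At a regular time,
\begin{equation}\label{taylor}
X(t+h)=X+hV+\tfrac12h^2(kF+A)+o(h^2)\quad\text{in }L^2(\Omega).
\end{equation}

The flow of a smooth divergence-free field $\xi$ preserves the law of $Y$. Since $Y$ minimizes $\|X-Y\|$ among variables that are uniform on $\T^d$,
\begin{equation}\label{divfree}
\Ex[F\cdot\xi(Y)]=0.
\end{equation}
In particular $\Ex F=0$. By symmetry $\Ex A=0$, so $\bar u$ is conserved. After a Galilean transformation we assume $\bar u=0$.

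Define the dissipation
\[
\cD=\tfrac12\,\Ex\tilde\Ex\big[\psi(X-\tilde X)|V-\tilde V|^2\big]=-\langle V,A\rangle.
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{Abound}
\|A\|^2\le2\|\psi\|_\infty\cD\le4\|\psi\|_\infty^2\cK,
\end{equation}
where $\|\psi\|_\infty=\sup\psi$.

Let $\Delta_hg(t)=h^{-2}\big(g(t+h)+g(t-h)-2g(t)\big)$.

\begin{lemma}\label{second}
Let $g$ be continuous and $q$ locally bounded. Suppose that $\Delta_hg$ is locally essentially bounded above, uniformly for small $h$, and that $\limsup_{h\to0}\Delta_hg\le q$ almost everywhere. Then $g''\le q$ in distributions.
\end{lemma}
\begin{proof}
For a test function $\zeta\ge0$ we have $\int g\,\Delta_h\zeta=\int\zeta\,\Delta_hg$. Apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{energy}
Let $I=-\langle F,V\rangle$. The functions $\cK$ and $\cW$ are locally Lipschitz, and
\begin{equation}\label{first}
\cW'=I,\qquad\cK'=-kI+\langle V,A\rangle,\qquad\cE'=-\cD.
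\end{equation}
Moreover, in distributions,
\begin{equation}\label{virial}
I'\le2\cK-2k\cW-\langle F,A\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Lipschitz continuity follows from that of $X$ and $V$ in $L^2(\Omega)$. At a regular time $t$,
\[
\cW(t+h)\le\tfrac12\|X(t+h)-Y(t)\|^2,
\]
with equality at $h=0$. Hence $\cW'=I$ whenever $\cW$ is differentiable at $t$. The other identities in \eqref{first} follow from \eqref{ode}. The right-hand side above has a second derivative in $h$ that is locally bounded, uniformly in $t$. By \eqref{taylor}, its second difference at $h=0$ tends to $\|V\|^2-\langle F,kF+A\rangle$. Lemma \ref{second} gives \eqref{virial}.
\end{proof}

Finally, \eqref{ode} implies that along almost every path
\begin{equation}\label{speed}
|V|'\le-(\psi*\rho)(X)\,|V|+k|F|+\|\psi\|_\infty\sqrt{2\cE}.
\end{equation}

\section{The system with large energy}\label{sec:large}
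This section contains the main step.

\begin{proposition}\label{entry}
For all $E_0,e_0>0$ there is $T_0$ such that every solution with $\cE(0)\le E_0$ satisfies $\cE(t)\le e_0$ for $T_0\le t<T$.
\end{proposition}

Fix $r\le\frac1{10}$, with $1/r$ an integer, such that $\psi\ge\psi_0$ on $[-5r,5r]^d$. Set
\[
\ell=\frac{r}{2\sqrt{d+2}},\qquad\lambda=\ell^{d+2}.
\]
We work on a time window $[t_0,t_0+\tau]\subset[0,T)$. A small amount of fast mass may carry most of the kinetic energy, so we first set it aside. Given $\delta\in(0,1)$, let
\[
\Omega_0=\{|V(t_0)|^2\le2E_0/\delta\},\qquad\Ex_0[\,\cdot\,]=\Ex[\mathbf 1_{\Omega_0}\,\cdot\,].
\]
Then $m:=\Pb(\Omega_0)\ge1-\delta$. By \eqref{speed}, on $\Omega_0$ and throughout the window,
\begin{equation}\label{R}
|V|\le R:=\sqrt{2E_0/\delta}+\tau\big(k\sqrt d+\|\psi\|_\infty\sqrt{2E_0}\big).
\end{equation}
Let $\varrho(t)\le\rho(t)$ be the image of $\Pb|_{\Omega_0}$ under $X(t)\bmod\Z^d$.

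\subsection{The auxiliary functional}
Define
\begin{equation}\label{Phi}
\Phi(t)=\min_\pi\Big\{\frac12\int\dist(x,z)^2\,d\pi(x,z)+\lambda\int_{\T^d}\nu^2\,dz\Big\}.
\end{equation}
The minimum is over nonnegative measures $\pi$ on $\T^d\times\T^d$ with first marginal $\varrho(t)$ and second marginal $\nu\,dz$, where $\nu\in L^2$ is free. It is attained by lower semicontinuity. We have $0\le\Phi\le d/8+\lambda$. Since the cost is Lipschitz, $\Phi$ is continuous in $t$.

Fix a regular time and a minimizer. It is an optimal plan from $\varrho$ to $\nu$, so it is induced by a map $S$ as in Brenier's theorem. Put $Z=S(X)$ on $\Omega_0$.

\begin{lemma}[Short range]\label{short}
Almost everywhere, $|Z-X|<r$ and $\lambda\nu\le1$.
\end{lemma}
\begin{proof}
Let $B\subset\T^d\times\T^d$ be Borel. Remove a fraction $\theta$ of $\pi|_B$, and send the mass freed at $x$ uniformly to the cube of side $\ell$ centered at $x$. The derivative of the functional at $\theta=0$ is nonnegative. As $B$ is arbitrary, for $\pi$-a.e.\ $(x,z)$,
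\[
\tfrac12\dist(x,z)^2+2\lambda\nu(z)\le\ell^{-d}\!\int_{[-\ell/2,\ell/2]^d}\!\big(\tfrac12|y|^2+2\lambda\nu(x+y)\big)dy.
\]
Since $\int\nu\le1$, the right-hand side is at most $(d+2)\ell^2=r^2/4$.
\end{proof}

The next lemma shows that the electric force points, on average, from $X$ towards $Z$.

\begin{lemma}[Correlation]\label{corr}
$\Ex_0[(Z-X)\cdot F]\ge\Ex_0|Z-X|^2+\lambda\|\nu-1\|_{L^2}^2-\lambda\delta$.
\end{lemma}
\begin{proof}
Write $Z=\nabla U_0(X)$ and $Y=\nabla U_1(X)$, where $U_i$ is convex and $U_i-\frac12|x|^2$ is periodic. Let $U_\theta=(1-\theta)U_0+\theta U_1$, and let $\nu_\theta$ be the image of $\varrho$ on $\T^d$ under $\nabla U_\theta$. Then $\nu_0=\nu$. Also $\nu_1\le1$, because $\varrho\le\rho$. We claim that
\begin{equation}\label{convex}
\int\nu_\theta^2\le(1-\theta)\int\nu^2+\theta\int\nu_1^2.
\end{equation}
This is the periodic version of convexity along generalized geodesics \cite[Proposition 9.3.9]{AGS}. We recall the argument.

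Suppose first that $\varrho$ is absolutely continuous, and let $D^2U_\theta$ be the Alexandrov Hessian. The set where it is singular has null image under $\nabla U_\theta$. As $\nu_0$ and $\nu_1$ are absolutely continuous, $D^2U_0$ and $D^2U_1$ are positive definite $\varrho$-a.e., and so is $D^2U_\theta$. On the set where this holds, $\nabla U_\theta$ is injective by convexity. It commutes with integer translations, so it is also injective as a map on $\T^d$. The area formula \cite[Lemma 5.5.3]{AGS} gives
\[
\int\nu_\theta^2=\int_{\{\varrho>0\}}\frac{\varrho^2}{\det D^2U_\theta}.
\]
Since $1/\det$ is convex on positive definite matrices, \eqref{convex} follows. If $d=1$ and $\varrho$ is only atomless, let $z_\theta$ be the composition of $U_\theta'$ with the quantile function of $\varrho$. It is nondecreasing and depends affinely on $\theta$. The same argument gives $\int\nu_\theta^2=\int_0^m1/z_\theta'$, and again \eqref{convex} follows.

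Now use $(1-\theta)Z+\theta Y$ as a competitor in \eqref{Phi}, apply \eqref{convex}, and let $\theta\to0$. Since $\int\nu_1^2\le m=\int\nu$,
\[
\Ex_0[(Z-X)\cdot(Y-Z)]\ge\lambda\Big(\int\nu^2-m\Big)=\lambda\|\nu-1\|_{L^2}^2-\lambda(1-m).
\]
The lemma follows because $F=(Z-X)+(Y-Z)$.
\end{proof}

\subsection{A velocity field adapted to the groups}
Divide $\T^d$ into cubes $Q_i$ of side $r$. Let $m_i=\Pb(\Omega_0\cap\{X\in Q_i\})$. Let $u_i$ and $s_i^2$ be the conditional mean of $V$ and the conditional mean of $|V-u_i|^2$ on this event. Call two cubes \emph{close} if their centers are within $4r$ in the maximum norm. For close cubes, including the case $i=l$,
\begin{equation}\label{cells}
\psi_0\,m_im_l\big(s_i^2+s_l^2+|u_i-u_l|^2\big)\le2\cD.
\end{equation}

\begin{lemma}\label{field}
For every $\eta\in(0,1)$ there is a Lipschitz field $b:\T^d\to\R^d$ with
\[
\Ex_0\big[|V-b(Z)|^2+|\nabla b(Z)|^2\big]\le C\big(\eta^{-2}\cD+R^2\eta\big).
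\]
\end{lemma}
\begin{proof}
Call $Q_i$ \emph{heavy} if $m_i\ge\eta$. Let $Q_i^+$ be the concentric cube of side $3r$. Let $0\le\chi_i\le1$ be a Lipschitz cutoff, equal to $1$ on $Q_i^+$ and to $0$ outside the concentric cube of side $5r$, with $|\nabla\chi_i|\le C/r$. Summing over heavy cubes only, put
\[
b=\frac{\sum\chi_lu_l}{\max\{1,\sum\chi_l\}}.
\]
By \eqref{R}, $|b|+|\nabla b|\le CR$. The cubes that are not heavy have total mass at most $\eta r^{-d}$, so they contribute at most $CR^2\eta$.

If $X$ lies in a heavy cube $Q_i$, then $Z$ lies in the interior of $Q_i^+$ by Lemma \ref{short}. There $\sum\chi_l\ge1$ and
\[
b-u_i=\frac{\sum\chi_l(u_l-u_i)}{\sum\chi_l},
\]
where only heavy cubes close to $Q_i$ contribute. By \eqref{cells}, $|b-u_i|^2+|\nabla b|^2\le C\eta^{-2}\cD$ a.e.\ on $Q_i^+$. The same bound holds for $s_i^2$. As $Z$ has an absolutely continuous law, summing over $i$ finishes the proof.
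\end{proof}

The field $b$ may take very different values on groups that are far apart. This is why the next estimate does not involve the kinetic energy of their relative motion.

\subsection{Filling the torus}
\begin{proposition}\label{key}
There are $c,C>0$ such that, for all $\delta,\eta\in(0,1)$,
\begin{equation}\label{keyineq}
\Phi''+c\,W_1^2(\rho,1)\le C\big(\delta+R^2\eta+\eta^{-2}\cD\big)
\end{equation}
in distributions on $(t_0,t_0+\tau)$.
\end{proposition}
\begin{proof}
\textbf{Step 1:} Let $t$ be regular. Keeping $Z$ fixed gives
\[
\Phi(t+h)\le\tfrac12\Ex_0|X(t+h)-Z|^2+\lambda\int\nu^2,
\]
with equality at $h=0$. Hence $\Delta_h\Phi$ is bounded above, uniformly in $t$ and $h$.

\textbf{Step 2:} For a better pointwise bound, move $Z$ with the field of Lemma \ref{field}. For small $h$ the map $z\mapsto z+hb(z)$ is a bi-Lipschitz homeomorphism of $\T^d$. Therefore
\[
\Phi(t+h)\le\tfrac12\Ex_0|X(t+h)-Z-hb(Z)|^2+\lambda\int\frac{\nu^2}{\det(\mathrm{Id}+h\nabla b)},
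\]
again with equality at $h=0$. By \eqref{taylor},
\begin{align*}
\limsup_{h\to0}\Delta_h\Phi(t)\le{}&\Ex_0|V-b(Z)|^2+\lambda\int\nu^2\big((\nabla\cdot b)^2+\tr((\nabla b)^2)\big)\\
&-\Ex_0[(Z-X)\cdot(kF+A)].
\end{align*}
Since $\lambda\nu\le1$, the second term is at most $(d+1)\Ex_0|\nabla b(Z)|^2$. So Lemma \ref{field} bounds the first line. By \eqref{Abound},
\[
|\Ex_0[(Z-X)\cdot A]|\le\tfrac k2\Ex_0|Z-X|^2+C\cD.
\]
Together with Lemma \ref{corr}, this gives
\[
\limsup_{h\to0}\Delta_h\Phi(t)\le-\frac k2\Big(\Ex_0|Z-X|^2+\lambda\|\nu-1\|_{L^2}^2\Big)+C\big(\delta+R^2\eta+\eta^{-2}\cD\big).
\]

\textbf{Step 3:} For a $1$-Lipschitz function $g$ on $\T^d$ with $g(0)=0$,
\[
\int g\,d\rho-\int g\,dx=\Ex[\mathbf 1_{\Omega\setminus\Omega_0}g(X)]+\Ex_0[g(X)-g(Z)]+\int g\,(\nu-1).
\]
Hence $W_1^2(\rho,1)\le C\big(\delta+\Ex_0|Z-X|^2+\|\nu-1\|_{L^2}^2\big)$. The constant $\lambda$ depends only on $d$ and $\psi$. Lemma \ref{second} now yields \eqref{keyineq}.
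\end{proof}

\begin{proof}[Proof of Proposition \ref{entry}]
Let $\eps\in(0,1)$. Choose $\delta=\eps$ and $\tau=\eps^{-1/2}$. This determines $R$ through \eqref{R}. Then choose $\eta\in(0,1)$ with $R^2\eta\le\eps$, and put $T_0=N\tau$ with an integer $N\ge E_0/(\eps\eta^2)$. We may assume $T>T_0$.

Since $\int_0^{T_0}\cD\le E_0$, one of the first $N$ windows of length $\tau$ satisfies $\int_{t_0}^{t_0+\tau}\cD\le\eps\eta^2$. Test \eqref{keyineq} with $\zeta((t-t_0)/\tau)$, where $\zeta\in C_c^\infty(0,1)$ is fixed, $0\le\zeta\le1$, and $\zeta=1$ on $[\frac14,\frac34]$. Since $\Phi$ is bounded, the term $\Phi''$ contributes $O(1/\tau)$. We obtain
\[
\frac1\tau\int_{t_0+\tau/4}^{t_0+3\tau/4}\big(W_1^2(\rho,1)+\cD\big)\,dt\le C\eps,
\]
with $C$ independent of $\eps$. So $W_1^2(\rho,1)+\cD\le C\eps$ at some time $t_1\le T_0$.

If $\eps$ is small, every cube $Q_i$ has $\rho(t_1)$-mass at least $r^d/2$. Inequality \eqref{cells} also holds with $\Omega$ in place of $\Omega_0$. Applying it along chains of adjacent cubes, and using $\Ex V=0$, we get $\cK(t_1)\le C\cD(t_1)$. Also $\cW\le CW_1(\rho,1)$, because the torus is bounded. Thus $\cE(t_1)\le C\sqrt\eps\le e_0$ for small $\eps$. Since $\cE$ is nonincreasing, the proposition follows.
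\end{proof}

\section{The system with small energy}\label{sec:small}
\begin{proposition}\label{local}
For $0<\mu<\sigma_*$ there are $e_0,C>0$ such that \eqref{decay} holds for every solution with $\cE(0)\le e_0$.
\end{proposition}

Small energy gives no pointwise control on $\rho$, so we cannot linearize the equation. We treat finitely many Fourier modes by linearization and the rest by \eqref{virial}. In this section, $o(1)$ denotes a quantity bounded by a function of $\cE(t)$ that tends to zero with $\cE(t)$. This function may depend on parameters already fixed, but not on the solution.

By Riemann integrability, for each $\eps>0$ there are real even trigonometric polynomials $p,q$ with
\begin{equation}\label{pq}
0\le\psi-p\le q,\qquad\int q\le\eps.
\end{equation}
Let $e_n(x)=e^{-2\pi in\cdot x}$. We have $p*(e_n\rho)=p*e_n+o(1)$ and $q*\rho\le\eps+o(1)$, uniformly in $x$. As $\eps$ is arbitrary, for each $n\in\Z^d$,
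\begin{equation}\label{conv}
\sup_x|\psi*(e_n\rho)-\psi*e_n|=o(1).
\end{equation}
In particular $\psi*\rho=\gamma+o(1)$ uniformly.

\subsection{Low modes}
For $n\ne0$ put $\rho_n=\Ex\,e_n(X)$, $j_n=\Ex[e_n(X)V]$ and $z_n=(\rho_n,j_n)$. Then $|z_n|\le C_n\sqrt\cE$.

\begin{lemma}\label{modes}
For each $n\neq0$,
\[
\rho_n'=-2\pi i\,n\cdot j_n,\qquad j_n'=\frac{k\,n}{2\pi i|n|^2}\,\rho_n-\gamma_nj_n+o(1)\sqrt\cE.
\]
\end{lemma}
\begin{proof}
The first identity is immediate. By \eqref{ode},
\[
j_n'=k\,\Ex[e_n(X)F]+\Ex[e_n(X)A]+O(\cK).
\]
Expanding $0=\Ex\,e_n(X+F)$ gives $2\pi i\,n\cdot\Ex[e_n(X)F]=\rho_n+O(\cW)$. For a unit vector $a\perp n$, the field $ae_n$ is divergence-free. So \eqref{divfree} gives $a\cdot\Ex[e_n(X)F]=O(\cW)$. Finally, since $\psi$ is even, \eqref{conv} gives
\[
\Ex[e_n(X)A]=\Ex\big[V\,\big(\psi*(e_n\rho)-e_n\,\psi*\rho\big)(X)\big]=-\gamma_nj_n+o(1)\|V\|.\qedhere
\]
\end{proof}

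The eigenvalues of this linear system are the roots of $\omega^2+\gamma_n\omega+k=0$ and, if $d\ge2$, the number $-\gamma_n$. Their real parts are at most $-\sigma_*$. Fix $s\in(\mu,\sigma_*)$. There is then a positive definite Hermitian form $H_n=H_n(z_n)$ with
\begin{equation}\label{Hn}
H_n'\le-2sH_n+o(1)\,\cE.
\end{equation}

\subsection{The sharp rate}
\begin{proof}[Proof of Proposition \ref{local}]
\textbf{Step 1:} Put
\[
L=\cK+\beta I+\kappa\cW,\qquad\beta=\gamma-s,\qquad\kappa=k+\beta(\gamma-2s).
\]
Since $s<\sigma(\gamma)$, we have $\gamma>2s$ and $\kappa-\beta^2=s^2-\gamma s+k>0$. As $|I|\le2\sqrt{\cK\cW}$, the quantity $L$ is comparable to $\cE$. Write $A=-\gamma V+(A+\gamma V)$ in \eqref{first} and \eqref{virial}. Using $\beta>0$, we find
\[
L'+2sL\le-2(\gamma-2s)(s^2-\gamma s+k)\,\cW+\langle V-\beta F,A+\gamma V\rangle.
\]
Indeed, the terms in $\cK$ and $I$ cancel by the choice of $\beta$ and $\kappa$. Hence
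\begin{equation}\label{L}
L'\le-2sL+C\sqrt\cE\,\|A+\gamma V\|.
\end{equation}

\textbf{Step 2:} Take $p,q$ as in \eqref{pq}, and let $\mathcal N$ be the finite set of nonzero frequencies of $p$. Since $\Ex V=0$,
\[
A+\gamma V=(\gamma-\psi*\rho)(X)\,V+\tilde\Ex\big[(\psi-p)(X-\tilde X)\tilde V\big]+\sum_{n\in\mathcal N}\hat p(n)\,\overline{e_n(X)}\,j_n.
\]
By Schur's test, the middle term has norm at most $\sup(q*\rho)\,\|V\|$. Therefore
\begin{equation}\label{split}
\|A+\gamma V\|\le(\eps+o(1))\|V\|+C_\eps\sum_{n\in\mathcal N}|j_n|.
\end{equation}

\textbf{Step 3:} Let $H=\sum_{n\in\mathcal N}H_n$ and $\cL=L+MH$, with $M\ge1$. Choose $c>0$ with $2(s-\mu)L\ge3c\,\cE$. By \eqref{Hn}, \eqref{L} and \eqref{split},
\[
\cL'+2\mu\cL\le-3c\,\cE-2(s-\mu)MH+C\eps\,\cE+C_\eps\sqrt{\cE H}+M\,o(1)\,\cE,
\]
where $c$ and $C$ do not depend on $\eps$. First choose $\eps$ with $C\eps\le c$. Next choose $M$ so large that $C_\eps\sqrt{\cE H}\le c\,\cE+2(s-\mu)MH$. Finally choose $e_0$ so that $M\,o(1)\le c$ when $\cE\le e_0$. Then $\cL'\le-2\mu\cL$ in distributions. Since $\cL$ is comparable to the continuous function $\cE$ at almost every time, \eqref{decay} follows.
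\end{proof}

\subsection{Proof of Theorem \ref{main}}
(1) Take $e_0$ from Proposition \ref{local} and $T_0$ from Proposition \ref{entry}. For $t\le T_0$ use $\cE(t)\le\cE(0)$. For $t\ge T_0$ we have $\cE(t)\le Ce^{-2\mu(t-T_0)}\cE(T_0)$. Together these give \eqref{decay}.

\smallskip
(2) We use a corrector in the spirit of \cite{DS21}. The function $g(x)=\int_0^x(\gamma-\psi)$ is periodic and Lipschitz. Put
\[
J=\tfrac12\,\Ex\tilde\Ex\big[g(X-\tilde X)(V-\tilde V)\big].
\]
Then $|J|\le C\sqrt\cE$. By \eqref{ode} and \eqref{Abound}, $J'=2\gamma\cK-\cD+O(1+\sqrt\cE)$. Since $\cW\le\frac18$,
\[
(\cE-J)'=-2\gamma\cE+O(1+\sqrt\cE).
\]
So there is $E_1=E_1(k,\psi)$ such that $|J|\le\cE/2$ and $(\cE-J)'\le-\gamma(\cE-J)$ whenever $\cE\ge E_1$. Thus $\cE(t)\le3e^{-\gamma t}\cE(0)$ up to the first time at which $\cE\le E_1$. From that time on, apply (1) with $E_0=E_1$. Since $\gamma>2\mu$, the assertion follows.

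\smallskip
(3) Suppose that (1) holds for some $\mu>\sigma_*$ and $E_0>0$. Choose $n$ with $\sigma(\gamma_n)<\mu$. Let $\omega,\tilde\omega$ be the roots of $\omega^2+\gamma_n\omega+k=0$, with $\operatorname{Re}\omega=-\sigma(\gamma_n)$. By Lemma \ref{modes}, $y=\rho_n'-\tilde\omega\rho_n$ satisfies
\[
y'=\omega y+o(1)\sqrt\cE,\qquad|y|\le C\sqrt\cE.
\]
Let $X(0)$ be uniform and $V(0)=\eps\big(n\cos(2\pi n\cdot X(0))+w\big)$, where $w$ is independent of $X(0)$ and uniform in the unit ball. Theorem \ref{exist}(1), which is proved independently below, gives a global solution. We have $\cE(0)\le C\eps^2$ and $y(0)=-\pi i|n|^2\eps$. For fixed $t$, it follows that $y(t)=e^{\omega t}y(0)+o(\eps)$ as $\eps\to0$. Dividing by $\eps$ and using \eqref{decay}, we get $e^{-\sigma(\gamma_n)t}\le Ce^{-\mu t}$ for all $t$. This is false.

\smallskip
(4) At regular times we have the following estimate, which is of the type proved in \cite{BJR07}:
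\begin{equation}\label{Linf}
\|F\|_{L^\infty(\Omega)}^{d+2}\le C\,\cW.
\end{equation}
To see this, take a point $(x,x+a)$ on the graph of the periodically extended optimal map. For another point $(\tilde x,\tilde x+\tilde a)$ on the graph, put $w=(\tilde x+\tilde a)-(x+a)$. Monotonicity gives
\[
w\cdot\tilde a\le w\cdot(w+a)=|w+a/2|^2-|a|^2/4.
\]
If $|w+a/2|\le|a|/4$, this forces $|\tilde a|\ge|a|/4$. Since $Y$ is uniform, we conclude that $|F|\ge|a|/4$ with probability at least $c|a|^d$. This proves \eqref{Linf}.

By (1) and \eqref{Linf}, $\|F\|_{L^\infty(\Omega)}$ decays exponentially. So does $W_\infty(\rho(t),1)$, first at regular times and then at all times by lower semicontinuity. By \eqref{conv}, $\psi*\rho\ge\gamma/2$ for large $t$. The exponential decay of the velocity support now follows from \eqref{speed}.\qed

\section{Global solutions and the critical threshold}\label{sec:global}
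\subsection{Proof of Theorem \ref{exist}}
For $\psi=0$, existence results of this kind are due to Brenier and Loeper \cite{BL04} and, for one-dimensional measure data, to Zheng and Majda \cite{ZM94}.

\smallskip
(1) On each interval $[i\eps,(i+1)\eps]$, solve the linear equation obtained from \eqref{kin} by freezing $\phi$, $\psi*j$ and $\psi*\rho$ at time $i\eps$ and mollifying them in $x$ at scale $\eps$. The potentials, normalized to have mean zero, are uniformly Lipschitz and semiconcave. If the speeds are at most $R$ at time $i\eps$, then $|\psi*j|\le R\,\psi*\rho$ at that time. Hence the velocity support of the approximate solution $f^\eps$ grows at most linearly, uniformly in $\eps$. Moreover
\[
\|f^\eps(t)\|_{L^\infty}\le e^{d\|\psi\|_\infty t}\|f_0\|_{L^\infty}.
\]
Along a subsequence, $f^\eps(t)\to f(t)$ weakly-$*$ in $L^\infty$, locally uniformly in $t$. The densities and currents are bounded, so the two convolution terms converge uniformly in $x$.

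Fix $t$. Every subsequence has a further subsequence along which the potentials converge uniformly to some $\phi$. By semiconcavity, their gradients converge almost everywhere, with or without mollification. It follows that $x-\nabla\phi$ transports $\rho(t)$ to Lebesgue measure. Hence $-\nabla\phi=F[\rho(t)]$ holds $\rho(t)$-a.e. So the electric flux converges weakly to $kF[\rho(t)]f(t)$ for every $t$, and in particular this limit is measurable in $t$. Dominated convergence gives \eqref{kin}.

\smallskip
(2) Let $\mathsf s$ be the periodic function with $\mathsf s(x)=\frac12-x$ on $(0,1)$ and $\mathsf s(0)=0$. For atomless $\rho$ we have $F[\rho]=\mathsf s*\rho$. Indeed, $x+\mathsf s*\rho$ is continuous with derivative $\rho$, and $\mathsf s*\rho$ has mean zero.

Let $f^n$ be solutions from (1) with mollified data. On any interval $[0,T]$, their speeds and accelerations are bounded uniformly in $n$, by \eqref{speed}. Along a subsequence, the laws of the paths converge to a law on $C^1$ paths, with marginals $f(t)$. It suffices to show that $\rho(t)$ has no atoms for a.e.\ $t$. The kernel $\mathsf s(x-\tilde x)$ is then continuous $f(t)\otimes f(t)$-a.e., and we can pass to the limit in \eqref{kin}.

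For two independent paths of $f^n$, let $y=X-\tilde X$, taken in $[-\frac12,\frac12)$, and $w=V-\tilde V$. For small $h>0$, let $\theta(w)$ be the truncation of $w$ to $[-h^2,h^2]$. Differentiate
\[
\sgn(y)\,(1-|y|/h)_+\,\theta(w)
\]
in time, after approximating $\sgn$ by smooth nondecreasing odd functions. The term with the derivative of $\sgn$ is nonnegative, because $w\theta(w)\ge0$. Hence
\[
\int_0^T(1-|y|/h)_+\mathbf 1_{\{|w|<h^2\}}\sgn(y)\,w'\,dt\le Ch,
\]
with $C$ independent of $n$ and $h$. Let $\mathsf m$ be the $\rho^n$-mass of the short arc between $X$ and $\tilde X$. Then $\sgn(y)(F-\tilde F)=\mathsf m-|y|$. On the support of the integrand, $|A-\tilde A|$ tends to zero with $h$, uniformly in $n$, since $\psi$ is continuous. Therefore
\[
\lim_{h\to0}\,\sup_n\int_0^T\Ex\tilde\Ex\big[\mathsf m\,\mathbf 1_{\{|y|<h/2,\ |w|<h^2\}}\big]\,dt=0.
\]
For any open box $B$ of sides $h/2$ and $h^2$ in the phase plane, the last expectation is at least $\frac13f^n(t)(B)^3$. This is the probability that three independent points lie in $B$, with the position of the third between those of the first two. By Fatou's lemma, $f(t)$ has no atoms for a.e.\ $t$.

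Two $C^1$ paths have equal velocities at almost every time at which their positions coincide. So $\rho(t)$ also has no atoms for a.e.\ $t$, as required. A diagonal argument in $T$ gives a global solution.

Finally, a classical solution has bounded speeds and accelerations up to its breakdown time. Thus $f(t)$ has a compactly supported narrow limit at that time, and we restart from this limit.\qed

\subsection{Proof of Theorem \ref{dich}}
We have $\int|\partial_xu_0|\le\int|G_0|+\gamma\le M+\gamma$, so $\cE(0)\le C(M)$. As $\rho>0$ and $\rho-1=\partial_xF[\rho]$, Theorem \ref{main} and \eqref{Linf} give
\[
\|\psi*\rho-\gamma\|_{L^\infty}\le|\psi|_{BV}\,\|F[\rho]\|_{L^\infty}\le Ce^{-ct},\qquad0\le t<T_{\max}.
\]
From here on, constants may depend on $M$. As in \cite{BLT}, the variables $w=G/\rho$ and $s=1/\rho$ satisfy
\[
w'=k-ks,\qquad s'=w-(\psi*\rho)\,s
\]
along each characteristic. Thus $y=(w-\gamma,\,s-1)$ solves
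\[
y'=\begin{pmatrix}0&-k\\1&-\gamma\end{pmatrix}y+O\big(e^{-ct}(1+|y|)\big),\qquad|y(0)|\le C.
\]
The eigenvalues of the matrix have negative real part. After decreasing $c$, Duhamel's formula and Gr\"onwall's inequality give $|y(t)|\le Ce^{-ct}$ on $[0,T_{\max})$, uniformly over all characteristics.

Choose $T_*$ with $Ce^{-cT_*}\le\frac12$. If $T_{\max}>T_*$, then $s\ge\frac12$ on $[T_*,T_{\max})$. So $\rho$ and $G$ stay bounded, and $T_{\max}=\infty$. In that case $\rho-1$ and $u_x=(G-\gamma)-(\psi*\rho-\gamma)$ are both $O(e^{-ct})$ in $L^\infty$ for $t\ge T_*$.\qed

\end{document}
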